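\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\hA}{\widehat{\mathbb{A}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tR}{\tilde{\mathcal{R}}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\spinc}{\mathrm{Spin}^{\mathbb{C}}}
\newcommand{\PD}{\mathrm{P.D.}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[The Floer ring of a surface times a circle]{A short computation of the Seiberg-Witten-Floer ring of a surface times a circle}
\author{Claude}
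\date{Autonomous unpublished manuscript}
\thanks{Key words: Seiberg-Witten-Floer homology, symmetric products, residues. \\
Mathematics Subject Classification. Primary: 57R58. Secondary: 57R57.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mu\~noz and Wang which describes the Seiberg-Witten-Floer homology of $\Sigma\times\bS^1$ as a ring, for every non-torsion $\spinc$ structure. The invariants of $\Sigma\times\bS^2$ are the residues of the terms of a geometric series. Summing it shows that the relations of the Floer ring are those of the cohomology of a symmetric product of $\Sigma$, all multiplied by the same factor $1-\eta^{|r|}e^{\theta/\eta}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

This paper is concerned with the Seiberg-Witten-Floer homology of $Y=\Sigma\times\bS^1$, for a closed oriented surface $\Sigma$ of genus $g\geq 2$. This homology governs the Seiberg-Witten invariants of connected sums along $\Sigma$. For non-torsion $\spinc$ structures it was computed, as a ring, by Mu\~noz and Wang~\cite{MW}. Our aim is a simpler proof of their theorem.

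We first fix notation. Coefficients are rational. For a connected manifold $X$, put $\bA(X)=\QQ[x]\otimes\Lambda^*H_1(X)$, where the point class $x$ has degree $2$ and $H_1(X)$ has degree $1$. For $X=\Sigma$ we call the point class $\eta$, and write
$$
 \Lambda=\Lambda^*H_1(\Sigma),\qquad \bA=\bA(\Sigma)=\Lambda[\eta],\qquad \hA=\Lambda[[\eta]].
$$
The intersection form of $H^1(\Sigma)$ is the element $\theta=\sum_{i=1}^g\gamma_i\gamma_{g+i}\in\Lambda^2$, where $\{\gamma_i\}$ is a symplectic basis of $H_1(\Sigma)$. The primitive part $\Lambda^k_0\subset\Lambda^k$ is the kernel of $\theta^{g-k+1}$. We denote by $s^d\Sigma$ the $d$-th symmetric product of $\Sigma$.

Let $\frs_r$ be the $\spinc$ structure on $\Sigma\times D^2$ with $c_1(\frs_r)\cdot\Sigma=2r$. Its restriction to $Y$, also called $\frs_r$, has $c_1(\frs_r)=2r\,\PD[\bS^1]$. For $r\neq0$ the relative invariants of $\Sigma\times D^2$ form a linear map
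$$
 \phi:\bA\longrightarrow V_r=HFSW^*(Y,\frs_r).
$$
A diffeomorphism reversing the orientations of both $\Sigma$ and $D^2$ exchanges $\frs_r$ and $\frs_{-r}$. So nothing is lost by taking $r>0$ when describing $\phi$. The result to be proved consists of the following two statements.

\begin{thm}[{\cite[theorem 1.7]{MW}}]
\label{thm:groups}
Let $\frs$ be a $\spinc$ structure on $Y$ with $c_1(\frs)\neq0$. If $\frs=\frs_r$ with $0<|r|\leq g-1$, then $HFSW^*(Y,\frs)\cong H^*(s^d\Sigma)$ as vector spaces, where $d=g-1-|r|$. Otherwise $HFSW^*(Y,\frs)=0$.
\end{thm}

\begin{thm}[{\cite[theorem 1.8]{MW}}]
\label{thm:ring}
Let $0<r\leq g-1$ and $d=g-1-r$. The map $\phi$ is onto, and the rule $\phi(z_1)\phi(z_2)=\phi(z_1z_2)$ makes $V_r$ a ring. This ring has the presentation
$$
 V_r=\bigoplus_{k=0}^d\Lambda^k_0\otimes
 \frac{\QQ[\eta,\theta]}{(\tR_k,\ \theta\tR_{k+1},\ \eta^{d+1},\ \theta^{d+1})}.
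$$
Here $\tR_{d+1}=1$ and, for $0\leq k\leq d$ and $\alpha=[\frac{d-k}{2}]+1$,
$$
 \tR_k=\sum_{i=0}^{\alpha}\frac{\binom{d-k-\alpha+1}{i}}{i!\binom{g-k}{i}}(-1)^i\eta^{\alpha-i}\theta^i
 -\sum_{i=0}^{\alpha+r}\frac{\binom{\alpha+r}{i}}{i!\binom{g-k}{i}}\eta^{\alpha+r-i}\theta^i .
$$
\end{thm}

We obtain both from a description of $V_r$ that involves no choice of generators for the relations. As $\theta$ is nilpotent,
$$
 q=\eta^re^{\theta/\eta}
$$
is a Laurent polynomial in $\eta$ with coefficients in $\Lambda$. It is central and homogeneous of degree $2r$.

\begin{thm}
\label{thm:factor}
Let $0<r\leq g-1$ and $d=g-1-r$. Let $J$ be the kernel of the natural epimorphism $\hA\to H^*(s^d\Sigma)$. Then $(1-q)J$ is an ideal of $\hA$, and $\phi$ induces an isomorphism
$$
 \hA/(1-q)J\cong V_r .
$$
\end{thm}

The general plan is that of~\cite{MW}: the monopoles on $Y$ bound $V_r$ from above, and the invariants of $\Sigma\times\bS^2$ bound it from below. The main saving is in the passage from those invariants to the ring. In~\cite{MW} this takes a triangular intersection matrix, the presentation of $H^*(s^d\Sigma)$ from~\cite{Mu}, a deformation argument borrowed from quantum cohomology, a recursion on the genus, and a system of congruences for the unknown coefficients of the relations. Here the whole ideal is found at once by the substitution $z=(1-q)w$ (proposition~\ref{prop:key}). The two sums in $\tR_k$ turn out to be a classical relation $R_k$ and its multiple $qR_k$, and the same formalism gives a short proof of the classical presentation. For the upper bound, a single identity yields both the moduli space on $Y$ and its non-degeneracy, and no perfect Morse function on $s^d\Sigma$ is needed. We use no result of~\cite{MW} or~\cite{Mu}. The general facts that we do quote are listed in section~\ref{sec:2}.

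Several ingredients have earlier sources. The reduction of monopoles on $Y$ to vortices is due to Morgan, Szab\'o and Taubes~\cite{MST} (see also~\cite{MOY}), and our proof of it is modelled on Witten's argument for K\"ahler surfaces~\cite{W}. Residue formulae for intersection numbers on $s^d\Sigma$ are used in~\cite{T} and~\cite[section 5]{HT}. The relations $R_k$ come from~\cite{Mu}. Their encoding by polynomials in one variable, and the translation of that variable, appear in the coefficient computation of~\cite{MW}. For the related quantum cohomology of $s^d\Sigma$ see~\cite{BT}. The Heegaard Floer counterpart of $V_r$ was computed by Ozsv\'ath and Szab\'o~\cite{OS}, and its full module structure by Jabuka and Mark~\cite{JM}, as the kernel of a sum of two maps which is reminiscent of $1-q$. That route passes through knot Floer homology and the surgery sequence, and it reaches $V_r$ only by way of the isomorphism between the two Floer theories.

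Theorems~\ref{thm:groups} and~\ref{thm:factor} are proved in section~\ref{sec:3}, and theorem~\ref{thm:ring} in section~\ref{sec:4}. Section~\ref{sec:5} recovers the connected sum formulae of~\cite[theorems 1.2 and 1.3]{MW}.

\section{Review of Seiberg-Witten-Floer homology and symmetric products}
\label{sec:2}

\subsection{The Floer groups}
Let $\frs$ be a non-torsion $\spinc$ structure on $Y$, with spinor bundle $W$ and Clifford multiplication $\rho$. The critical points of the Chern-Simons-Dirac functional are the pairs $(A,\psi)$, with $A$ a connection on $\det W$ and $\psi\in\Gamma(W)$, such that
\begin{equation}
\label{eqn:sw}
 D_A\psi=0,\qquad \tfrac12\rho(F_A)=(\psi\psi^*)_0 .
\end{equation}
Let $\cM$ be their moduli space. Every solution has $\psi\neq0$, since $\det W$ has no flat connection. The group $HFSW^*(Y,\frs)$ is the Morse homology of a small perturbation of the functional~\cite{CW}. As there are no reducibles, the construction of~\cite{KM} differs from this one only in the choice of perturbation, and we identify the two as usual.

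The space $\cM$ is \emph{Morse-Bott} if it is a closed manifold whose tangent spaces are the spaces of solutions of the linearisation of~\eqref{eqn:sw}, modulo gauge. If $\cM$ is empty, or connected and Morse-Bott, we have the Morse-Bott inequality
\begin{equation}
\label{eqn:bott}
 \dim HFSW^*(Y,\frs)\leq\dim H_*(\cM;\ZZ/2).
\end{equation}
This comes from Fukaya's chain complex~\cite{F}, constructed for monopoles by Lin~\cite[chapters 2 and 3]{L}. It computes the mod $2$ Floer homology from chains in $\cM$, with differential the ordinary boundary plus terms defined by non-constant flow lines. Pass to the infinite cyclic cover on which the functional is real valued, and filter by its values. The resulting spectral sequence starts from $\bigoplus_{j\in\ZZ}H_{*-jN}(\cM;\ZZ/2)$, where $N>0$ is the divisibility of $c_1(\frs)$. Summing over $N$ consecutive degrees and using universal coefficients gives~\eqref{eqn:bott}.

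\subsection{Gluing and wall crossing}
A reflection of $\bS^1$ identifies $-Y$ with $Y$, so the duality of Floer groups becomes a bilinear form $\la\,,\ra$ on $V_r$. A $4$-manifold $X_i$ with boundary $Y$, with a $\spinc$ structure extending $\frs_r$, has a relative invariant $\phi_{X_i}:\bA(X_i)\to V_r$. If $X=X_1\cup_YX_2$ has $b^+\geq1$, then~\cite[theorem 1.2]{CW} says that
\begin{equation}
\label{eqn:glue}
 \la\phi_{X_1}(z_1),\phi_{X_2}(z_2)\ra=\sum_{\frs}SW_{X,\frs}(z_1z_2).
\end{equation}
The sum is over the $\spinc$ structures with the given restrictions to $X_1$ and $X_2$, and homology orientations are chosen compatibly. When $b^+=1$ the invariants are those of a metric with a long neck. Recall that $SW_{X,\frs}$ vanishes outside degree $d(\frs)=\frac14(c_1(\frs)^2-2\chi(X)-3\sigma(X))$.

Suppose that $b^+=1$, and fix a component of the positive cone. The invariant of a metric depends only on the sign of $c_1(\frs)\cdot\omega$, assumed non-zero, where $\omega$ is the period point in that component. It vanishes if the scalar curvature is positive~\cite{W}. Let $\lambda\in\Lambda^*H_1(X)$, and let $x^a\lambda$ have degree $d(\frs)$. By the wall crossing formula of Okonek and Teleman~\cite{OT}, which extends~\cite{LL}, the values of the two invariants on $x^a\lambda$ differ by
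\begin{equation}
\label{eqn:wall}
 \pm\la\lambda\,e^{-u_{\frs}},[\mathrm{Jac}\,X]\ra,\qquad
 u_{\frs}(\xi,\xi')=\tfrac12\la\xi\cup\xi'\cup c_1(\frs),[X]\ra .
\end{equation}
Here $\xi,\xi'\in H^1(X)$, so that $u_{\frs}\in\Lambda^2H_1(X)$. The sign depends only on the homology orientation and on the direction of crossing. Our sign conventions are those of~\cite{OT} and~\cite{MW}.

\subsection{Symmetric products}
Give $\Sigma$ a hyperbolic metric, with canonical bundle $K$, and let $E$ be a hermitian line bundle of degree $d<g-1$. The vortex equations for a connection $B$ on $E$ and a section $u$ are
\begin{equation}
\label{eqn:vortex}
 \bar\partial_Bu=0,\qquad i*(2F_B-F_K)=-|u|^2 .
\end{equation}
Their moduli space is empty for $d<0$. For $d\geq0$ it is cut out transversally, and the divisor of $u$ identifies it with $s^d\Sigma$ (see~\cite{B},~\cite{GP}).

The integral homology of $s^d\Sigma$ has no torsion, and slant product with the universal divisor gives a graded ring epimorphism $\bA\to H^*(s^d\Sigma)$ (see~\cite{Mac}, and also~\cite{G}). Let $\int:\Lambda\to\QQ$ be the coefficient of $\theta^g/g!$. Poincar\'e's formula~\cite[chapter I]{ACGH} reads
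\begin{equation}
\label{eqn:poincare}
 \la\eta^{d-b}\lambda,[s^d\Sigma]\ra=\int\lambda\,e^{\theta},\qquad\lambda\in\Lambda^{2b},\quad 0\leq b\leq d.
\end{equation}

\section{The Floer homology of $\Sigma\times\bS^1$}
\label{sec:3}

We begin with the upper bound. Give $Y$ the product metric, and let $t$ be the coordinate on $\bS^1$. As $H^2(Y;\ZZ)$ is torsion free, a $\spinc$ structure is determined by its first Chern class.

\begin{prop}
\label{prop:moduli}
Let $c_1(\frs)\neq0$. If $\frs=\frs_r$ with $d=g-1-|r|\geq0$, then $\cM$ is Morse-Bott and diffeomorphic to $s^d\Sigma$. Otherwise $\cM$ is empty.
\end{prop}

\begin{proof}
The eigenspaces of $\rho(dt)$ split $W$ as $E\oplus(E\otimes K^{-1})$. Write $\psi=(u,v)$ accordingly. In an oriented orthonormal frame $e_1=\partial_t,e_2,e_3$, put
$$
 T=i\nabla_1,\qquad P=\nabla_2+i\nabla_3,\qquad
 \kappa=PT-TP=-\tfrac i2\bigl((F_A)_{12}+i(F_A)_{13}\bigr).
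$$
So $T$ is self-adjoint, $P$ is $\sqrt2\,\bar\partial$ along $\Sigma$, and $\kappa$ is a bundle map which vanishes exactly when $\iota_{\partial_t}F_A$ does. The equations~\eqref{eqn:sw} are
$$
 Tu+P^*v=0,\qquad Pu-Tv=0,\qquad\kappa=vu^*,\qquad i(F_A)_{23}=|v|^2-|u|^2 .
$$
For \emph{every} pair $(A,\psi)$ we have the identity of $L^2$ norms
\begin{multline}
\label{eqn:squares}
 \|Tu+P^*v\|^2+\|Pu-Tv\|^2+\|\kappa-vu^*\|^2\\
 =\|Tu\|^2+\|Tv\|^2+\|\kappa\|^2+\|Pu\|^2+\|P^*v\|^2+\|vu^*\|^2 .
\end{multline}
Indeed, the cross terms of the first two squares add up to $2\,\mathrm{Re}\la\kappa u,v\ra$, and the third square cancels them.

At a solution the six terms on the right vanish. The holonomy of $W$ around the circles $\mathrm{pt}\times\bS^1$ is a scalar. It is constant because $\kappa=0$, and it equals $1$ because $T\psi=0$ and $\psi\neq0$. Hence $(W,A,\psi)$ is pulled back from $\Sigma$, and $\frs=\frs_r$ for some $r\neq0$. A gauge transformation between two pulled back connections is also pulled back. By the symmetry between $r$ and $-r$ we may suppose here that $r<0$. The sections $u$ and $\bar v$ are holomorphic with zero product, so one of them vanishes. Integrating the fourth equation over $\Sigma$ shows that it is $v$. What remains is~\eqref{eqn:vortex}, with $\deg E=g-1+r=d$. This determines $\cM$.

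Now compare the second order terms of~\eqref{eqn:squares} at a solution $(A,u,0)$. We find that a solution of the linearised equations annihilates the linearisation of each of the six expressions on the right. Write it as $(a+f\,dt,\dot u,\dot v)$, where $a+f\,dt$ is the variation of $\nabla$ and $a$ has no $dt$ component. After an infinitesimal gauge transformation, $f$ is independent of $t$. Linearising $vu^*$, $Tu$ and $\kappa$ gives
$$
 \dot v\,u^*=0,\qquad\partial_t\dot u+fu=0,\qquad\partial_ta=d_\Sigma f .
$$
Since $u$ has finitely many zeros on $\Sigma$, the first equation gives $\dot v=0$, and the second, integrated over $\bS^1$, gives $f=0$. So $(a,\dot u)$ is independent of $t$ and solves the linearisation of~\eqref{eqn:vortex}. It is therefore tangent to $s^d\Sigma$.
\end{proof}

By~\eqref{eqn:bott}, this proves the vanishing statement of theorem~\ref{thm:groups}. From now on $0<r\leq g-1$ and $d=g-1-r$. Since the homology of $s^d\Sigma$ is torsion free, \eqref{eqn:bott} also gives
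\begin{equation}
\label{eqn:upper}
 \dim V_r\leq\dim H^*(s^d\Sigma).
\end{equation}

For a Laurent series $f\in\Lambda((\eta))$, let $\Res f$ be the coefficient of $\eta^{-1}$ in $\int f$. It only sees the part of $f$ of degree $2g-2$. As $\int$ defines a perfect pairing on $\Lambda$,
\begin{equation}
\label{eqn:dual}
 \Res(fz)=0\ \text{ for all }z\in\bA\quad\Longleftrightarrow\quad f\in\hA .
\end{equation}
From $q^n=\eta^{rn}e^{n\theta/\eta}$ we get, for homogeneous $\lambda\in\Lambda$,
\begin{equation}
\label{eqn:res}
 \Res(q^n\eta^a\lambda)=
 \begin{cases}\int\lambda\,e^{n\theta}&\text{if }\deg(\eta^a\lambda)=2(g-1-rn),\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}
\label{lem:pairings}
For $z_1,z_2\in\bA$, and a suitable homology orientation of $\Sigma\times\bS^2$,
$$
 \la z_1z_2,[s^d\Sigma]\ra=\Res(q\,z_1z_2),\qquad
 \la\phi(z_1),\phi(z_2)\ra=\Res\Bigl(\frac{q}{1-q}\,z_1z_2\Bigr).
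$$
\end{lem}

\begin{proof}
The first formula is~\eqref{eqn:poincare} combined with~\eqref{eqn:res} for $n=1$.

For the second, apply~\eqref{eqn:glue} to $S=\Sigma\times\bS^2$, the union of two copies of $\Sigma\times D^2$. The sum is over the structures $\frs_{r,n}$, $n\in\ZZ$, with $c_1\cdot\Sigma=2r$ and $c_1\cdot\bS^2=-2n$. They have $d(\frs_{r,n})=2(g-1-rn)$ and $u_{\frs_{r,n}}=-n\theta$. The period point of a product metric is a multiple of its K\"ahler class $\omega$, and
$$
 c_1(\frs_{r,n})\cdot\omega=2r\Area(\bS^2)-2n\Area(\Sigma).
$$
This is positive when the neck is long. When $\bS^2$ is small and round, the scalar curvature is positive, so the invariant is zero. For that metric $c_1(\frs_{r,n})\cdot\omega$ is positive if $n\leq0$ and negative if $n\geq1$. Thus the long neck invariant vanishes for $n\leq0$, and for $n\geq1$ it is the wall crossing term~\eqref{eqn:wall}. The sign there is the same for all $n$, and we choose the homology orientation to make it positive. By~\eqref{eqn:res},
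$$
 SW_{S,\frs_{r,n}}(z)=\Res(q^nz),\qquad n\geq1 .
$$
Finally $q^n\in\eta^{rn-g}\bA$ and $r>0$, so $\sum_{n\geq1}q^n$ converges in $\Lambda((\eta))$. Hence $1-q$ is invertible there, and the sum is $q/(1-q)$.
\end{proof}

Consider the two ideals of $\hA$
$$
 J=\{w\in\hA\ :\ qw\in\hA\},\qquad
 I=\Bigl\{z\in\hA\ :\ \frac{q}{1-q}\,z\in\hA\Bigr\}.
$$
By~\eqref{eqn:dual}, $J\cap\bA$ and $I\cap\bA$ are the null spaces of the two bilinear forms of lemma~\ref{lem:pairings}. By~\eqref{eqn:dual} and~\eqref{eqn:res}, both ideals contain every series whose terms have degree greater than $2d$. So $\hA/I=\bA/(I\cap\bA)$, and likewise for $J$. Poincar\'e duality now shows that $\hA/J=H^*(s^d\Sigma)$, so $J$ is the ideal of theorem~\ref{thm:factor}. The main step of the paper is the following

\begin{prop}
\label{prop:key}
$I=(1-q)J$. Consequently $\Gr(\hA/I)\cong H^*(s^d\Sigma)$, for the decreasing filtration by degree.
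\end{prop}

\begin{proof}
Any $z\in\Lambda((\eta))$ can be written as $z=(1-q)w$ with $w\in\Lambda((\eta))$. Then $z\in I$ means that $w-qw$ and $qw$ lie in $\hA$. This is the same as saying that $w$ and $qw$ lie in $\hA$, that is, $w\in J$.

Since $q$ is homogeneous of positive degree, $J$ is a homogeneous ideal, and $(1-q)w$ has the same lowest degree term as $w$. So the lowest degree terms of the elements of $I$ are exactly the homogeneous elements of $J$.
\end{proof}

\begin{proof}[Proof of theorems~\ref{thm:groups} and~\ref{thm:factor}]
By lemma~\ref{lem:pairings}, $\ker\phi\subset I\cap\bA$. Using proposition~\ref{prop:key} and then~\eqref{eqn:upper},
$$
 \dim V_r\geq\dim\bA/\ker\phi\geq\dim\hA/I=\dim H^*(s^d\Sigma)\geq\dim V_r .
$$
So equality holds throughout, $\phi$ is onto, and $\ker\phi=I\cap\bA$. Hence $V_r\cong\hA/I=\hA/(1-q)J$.
\end{proof}

\section{Ring structure of $V_r$}
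\label{sec:4}

We have seen that $\phi$ is onto and that its kernel is an ideal, so $V_r$ is a ring. It remains to find generators of $J$ and multiply them by $1-q$.

Multiplication by $q$ respects the Lefschetz decomposition
$$
 \Lambda=\bigoplus_{k=0}^g\Lambda_0^k\otimes\QQ[\theta]/(\theta^{g-k+1}),
$$
so $J$ and $I$ split accordingly. The $k$-th summand of $J$ is generated over $\QQ[[\eta,\theta]]$ by $\Lambda^k_0\otimes J_k$, where $J_k$ is the homogeneous ideal
$$
 J_k=\{f\in\QQ[\eta,\theta]\ :\ qf\text{ has no negative powers of $\eta$, modulo }\theta^{g-k+1}\}.
$$

Fix $k$ and put $h=g-k$. Give $\eta$ and $\theta$ weight $1$. To an expression $f=\sum_{i\geq0}c_i\eta^{m-i}\theta^i$ of weight $m$ we attach the polynomial
\begin{equation}
\label{eqn:symbol}
 p_f(y)=\sum_{i\geq0}c_i\Bigl(\frac{d}{dy}\Bigr)^iy^h=\sum_{i=0}^hi!\binom hic_i\,y^{h-i}.
\end{equation}
Given $m$, it determines $f$ modulo $\theta^{h+1}$. Modulo $\theta^{h+1}$, the expression $f$ has no negative powers of $\eta$ exactly when $p_f$ vanishes at $0$ to order at least $h-m$. Moreover $qf$ has weight $m+r$, and Taylor's formula says that
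\begin{equation}
\label{eqn:shift}
 p_{qf}(y)=p_f(y+1).
\end{equation}
As $h-r=d-k+1$, a homogeneous polynomial $f$ of weight $m$ satisfies
\begin{equation}
\label{eqn:test}
 f\in J_k\quad\Longleftrightarrow\quad p_f\text{ vanishes at $1$ to order at least }d-k+1-m .
\end{equation}
In particular $J_k$ contains all monomials of weight greater than $d-k$, and $J_k=(1)$ for $k>d$.

For $0\leq k\leq d+1$, put $\alpha=[\frac{d-k}2]+1$ and $\beta=d-k+1-\alpha$. Then $0\leq\beta\leq\alpha$ and $\alpha+\beta+r=h$. Define
$$
 R_k=\sum_{i=0}^{\beta}\frac{\binom{\beta}{i}}{i!\binom hi}(-1)^i\eta^{\alpha-i}\theta^i,
 \qquad\text{so that}\qquad p_{R_k}=P_k:=y^{\alpha+r}(y-1)^{\beta}.
$$
Note that $R_{d+1}=1$. The next statement is the presentation of $H^*(s^d\Sigma)$ in~\cite[proposition 3.5]{Mu}. We prove it directly from~\eqref{eqn:test}.

\begin{lem}
\label{lem:classical}
$J_k=(R_k,\theta R_{k+1})$ for $0\leq k\leq d$.
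\end{lem}

\begin{proof}
By~\eqref{eqn:test}, $R_k\in J_k$. If $f\in J_k$ has weight $m<\alpha$, then $p_f$ has at least $(h-m)+(d-k+1-m)>h$ zeros, so $f=0$. In weights $m\geq\alpha$, subtracting a multiple of $\eta^{m-\alpha}R_k$ makes $f$ divisible by $\theta$. By definition, $\theta f'\in J_k$ if and only if $f'\in J_{k+1}$. Therefore
$$
 J_k=(R_k)+\theta J_{k+1}.
$$
This settles $k=d$. By descending induction, it is enough to show for $k<d$ that $\theta^2R_{k+2}\in(R_k,\theta R_{k+1})$.

Passing from $k$ to $k+1$ lowers one of $\alpha,\beta$ by $1$, and passing to $k+2$ lowers both. Hence
$$
 P_{k+1}=(y-\epsilon)P_{k+2}\quad\text{with }\epsilon\in\{0,1\},\qquad
 \frac{dP_k}{dy}=(hy-\alpha-r)P_{k+2}.
$$
The two linear factors are independent, because $0<\alpha+r<h$. So $P_{k+2}$ is a linear combination of $dP_k/dy$ and $P_{k+1}$. Up to non-zero constants, these three polynomials are attached by~\eqref{eqn:symbol} to $\theta^2R_{k+2}$, $\theta R_k$ and $\eta^{1-\epsilon}\theta R_{k+1}$. All three have weight $\alpha+1\leq h$, where $f\mapsto p_f$ is injective. So the first is a linear combination of the other two.
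\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:ring}]
By proposition~\ref{prop:key}, the summands of $V_r=\hA/I$ with $k>d$ vanish, as they do for $\hA/J$. Let $k\leq d$. By~\eqref{eqn:shift},
$$
 p_{qR_k}=(y+1)^{\alpha+r}y^\beta=\sum_{i=0}^{\alpha+r}\binom{\alpha+r}{i}y^{h-i}.
$$
Comparing with~\eqref{eqn:symbol}, the second sum in $\tR_k$ is $qR_k$ modulo $\theta^{h+1}$. The first sum is $R_k$. Thus
$$
 (1-q)R_k\equiv\tR_k\pmod{\theta^{h+1}}.
$$
For $k<d$, the same congruence for $k+1$ gives $(1-q)\theta R_{k+1}\equiv\theta\tR_{k+1}$ modulo $\theta^{h+1}$. For $k=d$ this holds up to the factor $1-\sum_{i\leq r}\eta^{r-i}\theta^i/i!$, which is a unit of $\QQ[[\eta,\theta]]$. So, by proposition~\ref{prop:key} and lemma~\ref{lem:classical}, the $k$-th summand of $V_r$ is
$$
 \Lambda_0^k\otimes\frac{\QQ[[\eta,\theta]]}{\fra+(\theta^{h+1})},\qquad\fra=(\tR_k,\theta\tR_{k+1}).
$$
Let $\frm=(\eta,\theta)$. The lowest terms of the generators of $\fra$ generate $J_k$, which contains all monomials of weight $d-k+1$. Hence $\frm^{d-k+1}\subset\fra+\frm^{d-k+2}$, and Nakayama's lemma gives $\frm^{d-k+1}\subset\fra$. We may therefore drop the relation $\theta^{h+1}$ and add the relations $\eta^{d+1}$ and $\theta^{d+1}$. With these present, power series can be replaced by polynomials. This is the stated presentation.
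\end{proof}

\section{Connected sums along surfaces}
\label{sec:5}

The formulae of~\cite{MW} for connected sums follow by counting degrees in $V_r$. For $i=1,2$, let $\bar X_i=X_i\cup_Y(\Sigma\times D^2)$ be a closed $4$-manifold in which $[\Sigma]$ is not torsion, and let $X=X_1\cup_YX_2$. Take $\spinc$ structures $\bar\frs_i$ on $\bar X_i$ with $c_1(\bar\frs_i)\cdot\Sigma=2r\neq0$, and glue their restrictions to a structure $\frs_o$ on $X$. For $z\in\bA(X)$ of degree $d(\frs_o)$, put
$$
 \Phi(z)=\sum_{\tau}SW_{X,\frs_o+\tau}(z).
$$
Here $\tau$ runs over the subgroup of $H^2(X;\ZZ)$ generated by the duals of the rim tori $\gamma\times\bS^1\subset Y$.

A manifold is of \emph{$H_1$-simple type} if its invariants vanish on the ideal generated by $H_1$. It is of \emph{strong simple type} if they vanish in all positive degrees. Whenever $b^+=1$ we use the long neck invariants.

\begin{cor}
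Suppose that $\bar X_1$ and $\bar X_2$ are of $H_1$-simple type. Then $\Phi(z)=0$ unless $\deg z=0$ and $2r\equiv2g-2\pmod4$. Suppose moreover that they are of strong simple type, and that $d(\bar\frs_1)=d(\bar\frs_2)=d(\frs_o)=0$. Then
$$
 \Phi(1)=\begin{cases}SW_{\bar X_1,\bar\frs_1}(1)\,SW_{\bar X_2,\bar\frs_2}(1)&\text{if }|r|=g-1,\\0&\text{otherwise.}\end{cases}
$$
\end{cor}

\begin{proof}
By symmetry and theorem~\ref{thm:groups} we may take $0<r\leq g-1$. Let $F^j\subset V_r$ be the image of the elements of degree at least $j$. The form on $V_r$ is non-degenerate, because $\ker\phi=I\cap\bA$. The subspaces $F^j$ and $F^{2d+1-j}$ are orthogonal, and they have complementary dimensions by proposition~\ref{prop:key} and Poincar\'e duality. So $(F^j)^\perp=F^{2d+1-j}$.

Put $\xi_i=\phi_{X_i}(1)$. Applying~\eqref{eqn:glue} to $\bar X_i$, we see that $\phi_{X_i}$ kills the ideal generated by $H_1(X_i)$, that $\phi_{X_i}(x^a)=\eta^a\xi_i$, and that $\xi_i$ is orthogonal to the ideal $H_1(\Sigma)V_r$. As $H_1(X_1)$ and $H_1(X_2)$ generate $H_1(X)$, we need only consider $z=x^a$. Adding a non-zero multiple of $\PD[\Sigma]$ to $\frs_o$ changes $d(\frs_o)$, so~\eqref{eqn:glue} gives $\Phi(x^a)=\la\eta^a\xi_1,\xi_2\ra$.

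Modulo $H_1(\Sigma)V_r$ the relation $\tR_0$ reads $\eta^{[d/2]+1}(1-\eta^r)=0$. Since $\eta$ is nilpotent, this ideal contains $F^{2[d/2]+1}$. Hence $\xi_i\in F^{2d-2[d/2]}$. So $\Phi(x^a)=0$ unless $a=0$ and $d$ is even, which is the first claim.

For the second, note that $\la\eta^d,\phi(w)\ra$ is the constant term of $w\in\bA$, by lemma~\ref{lem:pairings}. So strong simple type forces $\xi_i=SW_{\bar X_i,\bar\frs_i}(1)\,\eta^d$. Finally $\la\eta^d,\eta^d\ra$ is $1$ for $d=0$ and $0$ for $d>0$.
\end{proof}

\end{document}
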